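# Saturation along Root Subsystems for the Groups of Type E

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kapovich–Millson saturation conjecture for $E_6$, $E_7$ and $E_8$ on explicit full-dimensional cones, singular weights included. The cones are cut out by the Horn inequalities of root subsystems of type $A$. The invariant is a theta function, and it is nonzero even when the subsystem itself has no invariant.

This paper concerns the question of which tensor products of irreducible modules contain an invariant. These products are among the modules $H^0(Z_{\mathbf i},\mathcal L_{\mathbf m})$ of Lakshmibai and Magyar [LM, LLM]: take for $\mathbf i$ a concatenation of reduced words of the longest element. Littelmann's paths [Lt] count the invariants, but give no closed criterion for their existence.

Notations: $G$ is a simple, simply connected, simply laced complex group, $B$ a Borel subgroup, $\mathfrak g$ the Lie algebra, and $\bar G\subset GL(\mathfrak g)$ the adjoint group. The roots $\alpha\in\Phi$ have $(\alpha,\alpha)=2$, and $\theta$ is the highest root. The root and weight lattices are $Q\subset P$, and we identify $P$ with the cocharacter lattice of the maximal torus $\bar T\subset\bar G$. For any $\mu\in P$, the irreducible module with extremal weight $\mu$ is $V(\mu)$.

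The *saturation conjecture* [KM1] asserts that, if $\mu_1+\mu_2+\mu_3\in Q$ and $N\ge1$, then
$$\big(V(N\mu_1)\otimes V(N\mu_2)\otimes V(N\mu_3)\big)^G\neq0\quad\Longrightarrow\quad \big(V(\mu_1)\otimes V(\mu_2)\otimes V(\mu_3)\big)^G\ne0 .$$
Knutson and Tao [KT] proved it in type $A$. Type $D$ is proved in [O], after the small ranks in [KKM, Ki]. For $E_6,E_7,E_8$, the theorem of [KM2] gives an invariant once the weights are multiplied by $36$, $144$, $3600$ respectively.

Our aim was the whole conjecture in type $E$, and **we fall short of it**. We prove it on certain subcones, and we do not claim that these cover the tensor cone.

Here is the simplest case. Write the weights of $E_8$ in the usual coordinates, and consider the eight orthogonal roots $\beta=e_{2j-1}\pm e_{2j}$. Let $\mu_1,\dots,\mu_m$ be any weights, dominant or not, such that
$$|(\mu_i,\beta)|\le\sum_{l\ne i}|(\mu_l,\beta)|\qquad\text{for all } i \text{ and all eight }\beta .$$
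Then $V(\mu_1)\otimes\cdots\otimes V(\mu_m)$ has an invariant. An invariant for the corresponding $SL(2)^8$ would also require each sum $\sum_i(\mu_i,\beta)$ to be even. For $E_8$ no parity condition is needed.

Section 1 states the two theorems. In Section 2 we attach a bundle on $\mathbb P^1$ to a tuple of flags, and show that the absence of invariants forces a certain differential equation to have solutions polynomial in a parameter. In Section 3 we choose flags for which this is impossible.

The closest earlier statements are the PRV theorem of Kumar and Mathieu [Ku, Mt], which is the case of the empty subsystem, and its extensions by Montagard, Pasquier and Ressayre [MPR]. The dimension count of §3.1 adapts arguments of Schofield [Sc] and Belkale [Be], with one tuple of flags in special position as in [BK, So]. Polynomial solutions like those of §2.3 occur in the theory of unitons [BG]. The leading-term argument of §2.4 is the usual WKB estimate, and the elements in §3.3 are variants of Kostant's cyclic elements [Ko].

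## 1. Definitions and main results

### 1.1. Subsystems

Let $\Psi\subset\Phi$ be a root subsystem whose components are all of type $A$. It need not be parabolic, so $\mathbb Z\Psi$ may be smaller than $Q\cap\mathbb R\Psi$. Fix simple roots for $\Psi$.

Weights $\mu_1,\dots,\mu_m\in P$ restrict to $SL(n)$-weights $\bar\mu_1,\dots,\bar\mu_m$ on each component $A_{n-1}$. The *class* of the component is the integer $0\le k<n$ with $\sum\bar\mu_i\equiv\varpi_k$ modulo its root lattice, where $\varpi_0=0$.

**Definition.** The tuple $(\mu_i)$ is *$\Psi$-semistable* if $\sum\mu_i\in\mathbb R\Psi$ and, on each component, $\bigotimes_iV(N\bar\mu_i)$ has an $SL(n)$-invariant for some $N\geq1$.

By [Kl, KT] the last condition amounts to Horn's inequalities.

**Definition.** A component $A_{n-1}$ of class $k$ is *tame* if one of the following holds:

(a) $k=0$;

(b) $n=2$;

(c) $k\in\{1,n-1\}$ and some $\bar\mu_i$ is regular;

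(d) $m=3$, $k\le2$ and $n-k\le 2$;

(e) $m=3$ and some $\bar\mu_i$ is conjugate to a multiple of $\varpi_1$ or $\varpi_{n-1}$.

### 1.2. Saturation

**Theorem 1.** *Let $G$ have rank at most $8$. Suppose that $\sum\mu_i\in Q$, that $(\mu_i)$ is $\Psi$-semistable, and that every component of $\Psi$ is tame. Then*
$$\big(V(\mu_1)\otimes\cdots\otimes V(\mu_m)\big)^G\ne0 .$$

The proof is in Section 3. For $m=3$, components $A_1$ and $A_2$ are always tame, so we obtain:

**Corollary.** *Let $\Psi$ be one of*
$$3A_2\subset E_6,\qquad 7A_1\subset E_7,\qquad 4A_2\subset E_8,\qquad 8A_1\subset E_8 .$$
*Every $\Psi$-semistable triple with sum in $Q$ has an invariant.*

These subsystems have full rank, and the three weights may lie in any three closed Weyl chambers. Passing to dominant representatives gives a finite union of closed cones, with nonempty interior, on which the conjecture holds.

### 1.3. Bundles attached to flags

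Let $\lambda_i$ be the dominant conjugate of $\mu_i$, and assume $\sum\lambda_i\in Q$. Fix distinct points $z_1,\dots,z_m\in\mathbb C$, and put $x_i=z-z_i$ and $Y=(G/B)^m$.

For $y=(g_1B,\dots,g_mB)\in Y$, let $E_y$ be the $\bar G$-bundle on $\mathbb P^1$ which is trivial away from the $z_i$ and has the local frame $g_ix_i^{-\lambda_i}$ at $z_i$. It depends only on $y$, since the $\lambda_i$ are dominant. Sections of $\operatorname{ad}E_y$ are rational functions with values in $\mathfrak g$ which, at $z_i$, lie in
$$\operatorname{Ad}(g_ix_i^{-\lambda_i})\,\mathfrak g[[x_i]].$$

By Grothendieck's theorem [Gr], $E_y\cong\mathcal O(\delta)$ for a unique dominant $\delta\in Q$. Here $\mathcal O(\delta)$ is induced from the $\bar T$-bundle on which a root $\alpha$ has degree $(\alpha,\delta)$. Let $K$ be the canonical bundle of $\mathbb P^1$. If $\delta=\theta$, then $H^0(\operatorname{ad}E_y\otimes K)$ and its dual $H^1(\operatorname{ad}E_y)$ have dimension one.

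**Theorem 2.** *Let $G$ have any rank.*

*(i) If some $E_y$ is trivial, then $\bigotimes_iV(\lambda_i)$ has an invariant.*

*(ii) Suppose that no $E_y$ is trivial. Let $E_y\cong\mathcal O(\theta)$, and let $a(z)\,dz$ span $H^0(\operatorname{ad}E_y\otimes K)$. Then*
$$U^{-1}\partial_zU=t\operatorname{ad}a(z)$$
*has a solution $U(z,t)$ in $\bar G$ which is rational in $z$ and polynomial in $t$.*

## 2. Proof of Theorem 2

### 2.1. The theta divisor

Let $h$ be the Coxeter number. We use the following facts about the stack of $G$-bundles on $\mathbb P^1$ [LS, Fa]. The stack is smooth and irreducible, and the trivial bundle is an open point. The complement of this point supports an effective Cartier divisor $\Theta$ generating the Picard group. The determinant of cohomology of $\operatorname{ad}E(-1)$ has a canonical section, whose divisor is $2h\Theta$.

This stack is a gerbe over the stack $\mathcal M$ of topologically trivial $\bar G$-bundles. Hence $\Theta$ descends to $\mathcal M$, together with the last equality.

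Suppose some $E_y$ is trivial. Then $\Theta$ pulls back to a $G$-stable effective divisor $D$ on $Y$. The determinant of cohomology pulls back to a product of line bundles on the factors $G/B$. The $i$th of these is the relative determinant of $\operatorname{Ad}(g_ix_i^{-\lambda_i})\mathfrak g[[x_i]]$ and $\mathfrak g[[x_i]]$. Up to a sign independent of $i$, its weight at the base point is
$$\sum_{\alpha\in\Phi}(\alpha,\lambda_i)\,\alpha=2h\lambda_i .$$
Since $\operatorname{Pic}Y$ has no torsion and $D$ is effective, $\mathcal O(D)$ is the Borel–Weil bundle with sections $\bigotimes_iV(\lambda_i)^*$. The equation of $D$ is invariant, because $G$ has no nontrivial characters. This proves (i).

### 2.2. Residues

For the rest of Section 2, assume that no $E_y$ is trivial. Let $Y^\circ$ be the set of $y$ with $E_y\cong\mathcal O(\theta)$.

The set $Y^\circ$ is open. Indeed, $h^0(\operatorname{ad}E_y(-1))=\sum_{\alpha>0}(\alpha,\delta)$ is upper semicontinuous, and every nonzero dominant $\delta\in Q$ satisfies $\delta\ge\theta$.

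**Lemma 1.** *Let $y$ be a point of $Y^\circ$ with values in any $\mathbb C$-algebra. Every section of $\operatorname{ad}E_y\otimes K$, viewed as a rational $\mathfrak g$-valued form, has residue zero at each $z_i$.*

*Proof.* First let $y$ be a closed point. Suppose the Kodaira–Spencer map $T_yY\to H^1(\operatorname{ad}E_y)$ were nonzero. It would be surjective, so $Y\to\mathcal M$ would be smooth at $y$. The image would then contain an open set, and hence the trivial bundle. So the map is zero.

Replacing each $g_i$ by $(1+\epsilon c_i)g_i$ changes the gluing at $z_i$ by $c_i\in\mathfrak g$. Under Serre duality, the resulting class pairs with a section $A$ to give
$$\pm\sum_i\langle c_i,\operatorname{Res}_{z_i}A\rangle .$$
The $c_i$ are arbitrary, so all residues vanish.

By Grauert's theorem, the spaces $H^0(\operatorname{ad}E_y\otimes K)$ form a line bundle on $Y^\circ$, compatibly with base change. Each residue is a map from this bundle to $\mathfrak g\otimes\mathcal O$ that vanishes at every closed point. As $Y^\circ$ is reduced, the map is zero. ∎

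### 2.3. The polynomial solution

Fix $y=(g_i^0B)\in Y^\circ$ and $A=a(z)\,dz$. We construct power series in $t$, namely $g_i(t)$ and $U(z,t)$, with values in $\bar G$. They satisfy $g_i(0)=g_i^0$ and $U(z,0)=1$. The coefficients of $U$ are rational in $z$ and regular away from the $z_i$, and
$$U^{-1}dU=tA,\qquad k_i:=x_i^{\lambda_i}\,g_i^{-1}\,U\,g_i^0\,x_i^{-\lambda_i}\ \text{ is regular at } z_i. \tag{$*$}$$

Suppose these have been found modulo $t^l$. Then $y(t)=(g_i(t)B)$ is a point of $Y^\circ$ over $\mathbb C[t]/t^l$. By $(*)$, the form $\operatorname{Ad}(U)A$ is a section of $\operatorname{ad}E_{y(t)}\otimes K$. Lemma 1 gives a unique rational $F$ with
$$dF=\operatorname{Ad}(U)A,\qquad F(\infty)=0 .$$

Let $c_i$ be the constant term of the Laurent series of $F$ at $z_i$. The component of $\operatorname{Ad}(g_i^{-1})dF$ of $\lambda_i$-weight $j$ has order at least $-j$ in $x_i$. So the same component of $\operatorname{Ad}(g_i^{-1})(F-c_i)$ has order at least $1-j$. In particular,
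$$\operatorname{Ad}(x_i^{\lambda_i}g_i^{-1})(F-c_i)\ \text{ is regular at } z_i .$$

Now define $U$ and $g_i$ modulo $t^{l+1}$ by
$$\partial_tU=FU,\qquad \partial_tg_i=c_ig_i .$$
These extend the earlier truncations, which were obtained by the same rule. Modulo $t^l$ we have
$$\partial_t(U^{-1}dU)=\operatorname{Ad}(U^{-1})\,dF=A,\qquad \partial_tk_i=\big(\operatorname{Ad}(x_i^{\lambda_i}g_i^{-1})(F-c_i)\big)\,k_i .$$
Hence $(*)$ holds modulo $t^{l+1}$, and the construction continues.

Write $U=\sum_l U_l(z)\,t^l$, with $U_l(z)\in\operatorname{End}\mathfrak g$. By $(*)$, each $U_l$ has a pole of order at most $2(\theta,\lambda_i)$ at $z_i$. Also
$$dU_{l+1}=U_l\operatorname{ad}A,\qquad U_{l+1}(\infty)=0,$$
and the form $A$ is regular at $\infty$. So $U_l$ vanishes at $\infty$ to order at least $l$. A nonzero rational function has as many zeros as poles, and therefore
$$U_l=0\qquad\text{for } l>2\sum_i(\theta,\lambda_i).$$
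This proves (ii). ∎

### 2.4. Leading terms

We will use (ii) in the following form. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading defined by some $\zeta\in P\otimes\mathbb Q$.

**Lemma 2.** *In the situation of Theorem 2(ii), let $w(z)$ be a holomorphic map from a small disc, avoiding the $z_i$, to $\bar G$. Suppose that for some $p>0$,*
$$w^{-1}w'\in f+\mathfrak g_{\le0}\ \text{ with } f\in\mathfrak g_1,\qquad a_0(z):=\operatorname{Ad}(w^{-1})\,a(z)\in\mathfrak g_{-p}.$$
*Then $f+a_0(z)$ is nilpotent.*

*Proof.* For real $\tau\to\infty$, put $M=U(z,\tau^{p+1})\,w(z)\,\tau^{-\zeta}$. Then
$$M^{-1}\circ\partial_z\circ M=\partial_z+\tau\operatorname{ad}(f+a_0)+O(1).$$
Apply the $n$th power of this operator to constant vectors. This gives
$$M^{-1}\,\partial_z^nM=\tau^n\operatorname{ad}(f+a_0)^n+O(\tau^{n-1}).$$
Both $U$ and $U^{-1}$ are polynomial in $t$, since $\det U=1$. So the left side is $O(\tau^C)$ with $C$ independent of $n$. Take $n>C$. ∎

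## 3. Proof of Theorem 1

### 3.1. Vector bundles

Let $V=\mathbb C^n$ carry complete flags $F_1,\dots,F_m$ and integer weights $a_{i1}\ge\dots\ge a_{in}$. Let $E_V$ be the vector bundle that equals $V\otimes\mathcal O$ away from the $z_i$ and has the lattice
$$\sum_jx_i^{-a_{ij}}F_{ij}[[x_i]]$$
at $z_i$. Its degree is $\deg V=\sum a_{ij}$, which is also $\chi(E_V(-1))$.

A subspace $S\subset V$ inherits flags, together with the weights $a_{ij}$ for those $j$ at which $S\cap F_{ij}$ jumps. The quotient $R=V/S$ inherits flags and the remaining weights. The sequence $0\to E_S\to E_V\to E_R\to0$ is exact.

**Lemma 3.** *Fix a space $S$ of dimension $r$ and weights $b_{i1}\ge\dots\ge b_{ir}$. The pairs consisting of $m$ flags on $S$ and a section $s$ of $E_S(-1)$ whose values span $S$ form a set of dimension at most $m\binom r2+\deg S$.*

*Proof.* The section identifies $S^*$ with an $r$-dimensional space $I$ of rational functions, regular away from the $z_i$ and zero at $\infty$. Let $\nu_{i1}<\dots<\nu_{ir}$ be the orders at $z_i$ of the nonzero elements of $I$. There are finitely many possibilities for these orders, so we fix them.

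The Wronskian of $I$ has order $\sum_j\nu_{ij}-\binom r2$ at $z_i$, and order at least $r^2$ at $\infty$. The number of its other zeros is therefore at most
$$m\binom r2-r^2-\sum_{i,j}\nu_{ij}.$$
The Wronski map on a Grassmannian of spaces of polynomials is finite [EH]. After clearing denominators, we see that the same number bounds the dimension of the family of spaces $I$.

The $i$th flag gives a chain $I=I_1\supset\dots\supset I_r$ in which all elements of $I_j$ have order at least $-b_{ij}$ at $z_i$. Once $I_{j+1}$ is chosen, the choices for $I_j$ have dimension
$$\#\{l<j\mid \nu_{il}\ge-b_{ij}\}\le\nu_{ij}+b_{ij}.$$
The isomorphism $S^*\cong I$ has $r^2$ parameters. Adding these bounds proves the lemma. ∎

**Proposition.** *Suppose that, for some flags, every quotient of $V$ has degree $\ge0$.*

*(i) For general flags, $H^1(E_V(-1))=0$.*

*(ii) Suppose further that every nonzero quotient has positive degree, and that $a_{i1}>\dots>a_{in}$ for some $i$. Then, for general flags, the values of a general section of $E_V(-1)$ span $V$.*

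*Proof.* (i) We use induction on $n$. Let $X$ be the variety of $m$-tuples of flags. The condition on degrees is open in $X$, since its failure is a finite union of closed Schubert conditions on a subspace.

Let $q$ be the generic value of $h^0(E_V(-1))$. We must show that $q\le\deg V$, and we may assume $q>0$.

The pairs (general flags, section $s$) form an irreducible variety of dimension $\dim X+q$. On a dense open subset, the span $S$ of the values of $s$ has constant dimension $r$. We may also assume that $S$ lies in a Schubert cell of constant type for each flag. Let $e$ be $r(n-r)$ minus the sum of the codimensions of these cells.

The pairs ($S$, flags) in these relative positions form a variety of dimension $\dim X+e$. For fixed $S$, the flags map onto all choices of flags on $S$ and on $R=V/S$, with fibres of constant dimension. Lemma 3 now gives
$$q\le e+\deg S. \tag{1}$$

Take a general pair (flags, $s$). The hypothesis passes from $V$ to $R$. Keeping $S$, its flags and $s$ fixed, change the flags of $V$ within the same relative positions so that those of $R$ become general. By induction, $h^0(E_R(-1))=\deg R$.

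Let $L\subset\operatorname{Hom}(S,R)$ be the intersection of the tangent spaces to the $m$ Schubert cells, so that $\dim L\ge e$. An element $\varphi\in L$ sends each $S\cap F_{ij}$ into the image of $F_{ij}$, and hence sends $E_S$ into $E_R$. Since the values of $s$ span $S$, the map
$$L\to H^0(E_R(-1)),\qquad\varphi\mapsto\varphi\circ s \tag{2}$$
is injective. Thus $e\le\deg R$, and (1) gives $q\le\deg V$.

(ii) Now $q=\deg V$, so all the inequalities above are equalities and (2) is bijective. Suppose $R\ne0$. Then $E_R(-1)$ has a nonzero section. Being a sum of line bundles, it has a section that does not vanish at $z_i$.

If $S\cap F_{ij}$ jumps at $j$, then $F_{ij}$ and $F_{i,j-1}$ have the same image in $R$. Since the weights at $z_i$ decrease strictly, every $\varphi\in L$ sends $E_S$ into $x_iE_R$ near $z_i$. So every $\varphi\circ s$ vanishes at $z_i$, a contradiction. ∎

### 3.2. Osculating frames

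Take a component $A_{n-1}$ of $\Psi$, of class $k$. Acting on each $\mu_i$ by the Weyl group of $\Psi$, we may assume that the $\bar\mu_i$ are dominant. Lift them to weights $a_{ij}$ with total sum $k$.

By semistability and the Hilbert–Mumford criterion, general flags satisfy
$$\deg S\le\frac kn\dim S\qquad\text{for all } S\subset V. \tag{3}$$
Apply the Proposition to $V$. Apply it also to $V^*$, with $1$ added to its weights at $z_1$. For general flags we find
$$E_V\cong\mathcal O(1)^k\oplus\mathcal O^{n-k}. \tag{4}$$
Let $T\subset E_V$ be the subbundle $\mathcal O(1)^k$. Away from the $z_i$ it is a moving subspace $T(z)\subset V$.

**Lemma 4.** *Let the component be tame, with $k\neq0$, and let the flags be general. Near a general point $z$, there is a holomorphic basis of $V$ whose first $k$ vectors span $T(z)$, and which has one of the forms*
$$(u,u',\dots,u^{(n-1)}),\qquad\text{or}\qquad(u,v,u',v')\ \text{ with } n=4,\ k=2 .$$

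*Proof.* In case (b), the line $T(z)$ is not constant, by (3).

In case (c) with $k=1$, part (ii) of the Proposition shows that a generator $u(z)$ of $T(z)$ spans $V$. So its Wronskian is nonzero. For $k=n-1$, apply this to $T^\perp\subset E_V^*$. The annihilators of an osculating flag again form an osculating flag.

In cases (d) and (e) we have $m=3$, so $K(z_1+z_2+z_3)\cong\mathcal O(1)$. Differentiation defines a logarithmic connection
$$\nabla:E_V\to E_V\otimes\mathcal O(1).$$
Its residue at $z_i$ is semisimple with eigenvalues $-a_{ij}$. The subbundles preserved by $\nabla$ are the $E_S$. By (3), none of them is isomorphic to $\mathcal O(1)^j$ with $j>0$. Hence the induced map
$$\xi:T\to(E_V/T)\otimes\mathcal O(1)$$
is nonzero. By (4) it is a constant matrix.

In case (d), if $\xi$ has rank two, then $n=4$ and $k=2$, and we get a basis of the second form. In case (e), the residue at some $z_i$ is a scalar plus an operator $R_0$ of rank at most one. This $R_0$ induces $\xi$ at $z_i$. So we may now assume that $\xi$ has rank one.

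Put $T_k=T$, and define successively
$$T_{j-1}=\ker\big(T_j\to(E_V/T_j)\otimes\mathcal O(1)\big),$$
where the map is induced by $\nabla$. We claim that $T_j\cong\mathcal O(1)^j$ for $j\le k$. This is clear for $j=k$ and $j=k-1$.

Suppose it holds down to some $j$ with $0<j<k$. The map defining $T_{j-1}$ is nonzero, because $\nabla$ does not preserve $T_j$. It takes values in
$$(T_{j+1}/T_j)\otimes\mathcal O(1)\cong\mathcal O(2).$$
In case (d) we have $j=1$, so its kernel is zero. In case (e), the image of $R_0$ is not contained in the fibre of $T$, so $R_0$ kills the fibre of $\ker\xi$. The map therefore vanishes at $z_i$ and factors through $\mathcal O(1)$. Its kernel is $\mathcal O(1)^{j-1}$, which proves the claim.

The same argument applies to $T^\perp(1)\subset E_V^*(1)$. Taking annihilators completes the $T_j$ to a flag $T_1\subset\dots\subset T_n$. At a general point, $T_j+T_j'=T_{j+1}$ for every $j<n$. Let $u$ generate $T_1$. ∎

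### 3.3. Cyclic elements

Let $H\subset\bar G$ be the connected reductive subgroup containing $\bar T$ with root system $\Psi$. Choose general flags for each component, and elements $h_i\in H$ carrying the standard flags to them. The local frames $h_ix_i^{-\mu_i}$ define an $H$-bundle. Since $\mu_i$ is conjugate to $\lambda_i$, the induced $\bar G$-bundle is one of the $E_y$.

By Grothendieck's theorem, this $H$-bundle is $\mathcal O(\gamma)$ for a $\Psi$-dominant $\gamma\in P$. Its topological type gives $\gamma\equiv\sum\mu_i$ modulo $\mathbb Z\Psi$, so $\gamma\in Q\cap\mathbb R\Psi$. By (4), $\gamma$ restricts to $\varpi_k$ on each component. Summing over components, we get
$$(\gamma,\gamma)=\sum\frac{k(n-k)}n\le\sum\frac{n-1}2\le4. \tag{5}$$
The value $4$ occurs only when $\Psi=8A_1$ and every class is $1$.

**Lemma 5.** *If $\gamma$ is a root, then $E_y$ is trivial for some $y\in Y$.*

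*Proof.* Suppose not. The bundle just constructed is isomorphic to $\mathcal O(\theta)$, so Theorem 2(ii) applies to it.

Let $e_\gamma$ be a root vector. Since $\gamma$ is $\Psi$-dominant, the line $\mathbb Ce_\gamma$ is stable under the parabolic subgroup of $H$ that fixes the standard $k$-plane in each component. The form $a(z)\,dz$ comes from the summand of $\operatorname{ad}E_y$ of weight $\gamma$. It follows that
$$\operatorname{Ad}(w(z)^{-1})\,a(z)=\phi(z)\,e_\gamma,\qquad\phi\not\equiv0,$$
whenever $w(z)\in H$ carries each standard $k$-plane to the corresponding $T(z)$.

Choose $w$ holomorphic on a small disc, with values in the derived group of $H$. On components with $k\ne0$, let it lift the basis of Lemma 4. On the other components, let it be the identity.

Give each basis vector its order of differentiation as degree, and use degree zero on the other components. This defines $\zeta\in\mathbb Q\Psi$. Then
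$$w^{-1}w'\in f+\mathfrak g_{\le0},\qquad f=\sum_je_{\beta_j}\in\mathfrak g_1 .$$
For a basis of the first form, the roots $\beta_j$ are the negatives of the simple roots of the component. For the second form they are $\epsilon_3-\epsilon_1$ and $\epsilon_4-\epsilon_2$.

In both cases $-\varpi_k$ is a combination of these roots with positive coefficients. So we have a relation
$$\gamma+\sum_jn_j\beta_j=0,\qquad n_j>0. \tag{6}$$
In particular $e_\gamma\in\mathfrak g_{-p}$, with $p=\sum n_j>0$. Lemma 2 says that $f+\phi(z)e_\gamma$ is nilpotent. We show that it is not, wherever $\phi(z)\neq0$.

The $\beta_j$ are linearly independent, so (6) is, up to scale, the only relation among $\gamma$ and the $\beta_j$. Its coefficients have nonzero sum. Hence conjugation by $\bar T$, together with scalar multiplication, can give $f+\phi e_\gamma$ arbitrary nonzero coefficients. Bring it to the form
$$Z=e_\gamma+\sum_j\sqrt{n_j}\,e_{\beta_j},$$
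with root vectors normalized for a compact form, so that $e_\alpha^*=e_{-\alpha}$ and $[e_\alpha,e_{-\alpha}]=\alpha$.

Distinct roots among $\gamma$ and the $\beta_j$ have inner product $\le0$, so their differences are not roots. Therefore
$$[Z,Z^*]=\gamma+\sum_jn_j\beta_j=0 .$$
Thus $\operatorname{ad}Z$ is a nonzero normal operator, and cannot be nilpotent. ∎

**Proof of Theorem 1.** By Theorem 2(i), it suffices to find one trivial $E_y$. As $Q$ is an even lattice, (5) leaves three cases.

If $\gamma=0$, the bundle constructed above is trivial. If $(\gamma,\gamma)=2$, then $\gamma$ is a root and Lemma 5 applies.

Finally, let $\gamma=\frac12(\eta_1+\dots+\eta_8)$, where the $\eta_j$ are the simple roots of $\Psi=8A_1$. No nonzero element of $Q$ is minuscule, so some root $\alpha$ has $(\alpha,\gamma)\ge2$. This root is not in $\Psi$. Hence it has exactly four nonzero coordinates in the basis $(\eta_j)$, each equal to $\pm\frac12$, and the inequality makes all four positive. After renumbering,
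$$\alpha=\tfrac12(\eta_1+\dots+\eta_4),\qquad\gamma-\alpha=\tfrac12(\eta_5+\dots+\eta_8).$$
The second vector lies in $Q$ and has square length $2$, so it is also a root.

The roots in the spans of the two quadruples form orthogonal subsystems of type $D_4$. In each of them, the restricted weights have sum in the root lattice and are semistable for a subsystem $4A_1$. The corresponding vectors $\gamma$ are the two roots just displayed. Lemma 5 therefore gives flags with trivial bundle for each of the two adjoint groups of type $D_4$.

Together these flags define a bundle for the semisimple subgroup of $\bar G$ with root system $2D_4$. Its splitting type restricts to zero on both factors, and so is zero. The induced bundle $E_y$ is trivial. ∎
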